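\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hM}{\widehat{M}}

\title[Automorphisms on $K3$ surfaces up to deformation]
{Classification of automorphisms on $K3$ surfaces up to bimeromorphic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider automorphisms, of finite or infinite order, on complex algebraic $K3$ surfaces.
We prove that two of them which multiply the holomorphic $2$-form by the same root of unity,
of order $1$, $2$, $3$, $4$ or $6$, are joined by a chain of smooth families with bimeromorphic
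self-maps. In this sense every symplectic automorphism is a deformation of the identity, and
every automorphism whose multiplier has order $3$ is a deformation of a non-symplectic
automorphism of order $3$ acting trivially on the N\'eron--Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an algebraic $K3$ surface over $\C$, with N\'eron--Severi lattice $S_X$,
transcendental lattice $T_X$ and non-zero holomorphic $2$-form $\omega_X$.
An automorphism $f$ of $X$ satisfies $f^*\omega_X=\zeta\omega_X$ for a number $\zeta$,
the \textit{multiplier} of $f$. Even if $f$ has infinite order, $\zeta$ is a root of unity.
If its order is $m$, then the $m$-th cyclotomic polynomial annihilates $f^*|T_X$
(see \cite{Ni2} and \cite[Chapters 3 and 15]{Hu}).

The deformation types of automorphisms of finite order are known.
Nikulin \cite{Ni3} found the $75$ types of non-symplectic involutions.
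Taki \cite{Ta} and Artebani and Sarti \cite{AS} found the $24$ types of order $3$ and
expressed the fixed locus by lattice invariants. The other primes are treated in \cite{AST},
and arbitrary finite groups by Brandhorst and Hofmann \cite{BH}.
For automorphisms of infinite order there can be no such finite list, because the entropy is
constant in a family and takes infinitely many values.

However, an automorphism of the general fiber of a smooth family of $K3$ surfaces need not extend
holomorphically across a special fiber. It may flop some rational curves there.
It still induces an automorphism of the special fiber, but the action on cohomology can change.
This phenomenon goes back to Burns and Rapoport \cite{BR}.
Matsumoto \cite{Ma} studied it over $p$-adic fields and gave automorphisms of infinite order
which specialize to the identity. For the behavior of automorphism groups in complex families
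see also Oguiso \cite{Og1}.
We ask for the classification of automorphisms when these specializations are allowed.

A \textit{family of automorphisms} consists of a smooth proper holomorphic map
$\mathcal X\to B$ onto a connected complex manifold, whose fibers are algebraic $K3$ surfaces,
and a bimeromorphic self-map $\Phi$ of $\mathcal X$ over $B$ which is biholomorphic at the
general point of every fiber. As $K3$ surfaces are minimal, $\Phi$ induces an automorphism $f_b$
of each fiber $X_b$. Two pairs $(X,f)$ and $(X',f')$ are \textit{equivalent} if they are joined
by a finite chain of such families. Note that the surfaces never degenerate.

The multiplier of $f_b$ is holomorphic in $b$ and is a root of unity, so it is constant.
Our main result says that, when its degree over $\Q$ is at most $2$, there is no other invariant.

\begin{thm}\label{main}
Let $\zeta$ be a root of unity of order $m\in\{1,2,3,4,6\}$.
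Then all automorphisms of algebraic $K3$ surfaces with multiplier $\zeta$, of finite or infinite
order, are equivalent. They are equivalent to the following automorphism of order $m$ on an
elliptic $K3$ surface $y^2=x^3+a(t)x+b(t)$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$m$ & image of $(x,y,t)$ & condition\\
\hline
$1$ & $(x,y,t)$ & none\\
$2$ & $(x,-y,t)$ & none\\
$3$ & $(\zeta x,y,t)$ & $a=0$\\
$4$ & $(-x,-\zeta y,-t)$ & $a$ even, $b$ odd\\
$6$ & $(-\zeta x,-y,t)$ & $a=0$\\
\hline
\end{tabular}
\end{center}
\end{thm}

We call the pairs in the table \textit{standard}. For $m=3$ the general standard pair is the
one with $S_X=U$ in \cite{Ta}. Thus the automorphisms classified there account, up to
equivalence, for all automorphisms with the same multiplier, including those of positive entropy.

\begin{rem}
The theorem covers all symplectic automorphisms, and all automorphisms of $K3$ surfaces of odd
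Picard number. It does not cover the multipliers with $\phi(m)\geq4$, where $\phi$ is the Euler
function. For these the periods lie in balls of dimension at most $20/\phi(m)-1\leq4$.
If $\phi(m)\geq12$ the surface cannot be deformed at all. We leave the cases
$\phi(m)=4,6,8,10$ open.
\end{rem}

In section \ref{lattices} we prove a form of Witt's theorem in which the isometry is required to
lie in a Weyl group. Section \ref{classes} contains the proof of Theorem \ref{main}.
We first specialize to a surface of Picard number $20$. We then use section \ref{lattices} to
deform in a new direction, to a surface whose transcendental lattice is large and almost
unimodular at every prime. Finally we specialize to a surface with finite automorphism group.
In section \ref{examples} we give examples and an application to entropy.

\section{Reflections and sublattices of the $K3$ lattice}\label{lattices}

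Lattices are even and non-degenerate unless we say otherwise. We write $U$ for the hyperbolic
plane, take root lattices to be negative definite, and put $L=U^{\oplus3}\oplus E_8^{\oplus2}$.
A \textit{root} is a vector $r$ with $r^2=-2$. The reflections $s_r(x)=x+(x,r)r$ in the roots of
a sublattice $M\subset L$ generate a group $W(M)$ of isometries of $L$.
A lattice is \textit{of type $(2,*)$} if its signature is $(2,n)$ for some $n\geq0$.
The symbol $\dotplus$ denotes a direct sum of groups which need not be orthogonal.

For a lattice $P$, let $\ell(P)$ be the minimal number of generators of $A_P=P^*/P$.
This is the largest corank of the bilinear form modulo a prime. Put
\[ c(P)=\rk P+\ell(P). \]
If $P$ is primitive of corank $j$ in $P'$, then
\begin{equation}\label{cbound}
c(P')\leq c(P)+2j .
\end{equation}

\begin{thm}[{\cite[1.12.3, 1.14.4, 1.13.5]{Ni1}}]\label{nik}
Let $P$ be a lattice of signature $(n_+,n_-)$.
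\begin{itemize}
\item[(1)] If $n_+\leq3$, $n_-\leq19$ and $c(P)\leq21$, then $P$ embeds primitively in $L$.
\item[(2)] If $n_+\leq2$, $n_-\leq18$ and $c(P)\leq20$, then any two primitive embeddings of $P$
in $L$ differ by an isometry of $L$.
\item[(3)] If $P$ is indefinite and $\rk P\geq3+\ell(P)$, then $U$ is an orthogonal summand
of $P$. If $n_+\geq1$, $n_-\geq8$ and $\rk P\geq9+\ell(P)$, then so is $E_8$.
\end{itemize}
\end{thm}

Combining (1) and (2), we can adjoin vectors with prescribed products.

\begin{lem}\label{extend}
Let $P\subset L$ be primitive of type $(2,*)$ with $c(P)\leq20$.
Let $P'$ be an abstract lattice which contains $P$ primitively and satisfies $n_+\leq3$ and
$c(P')\leq21$. Then the inclusion of $P$ in $L$ extends to a primitive embedding of $P'$.
\end{lem}

The idea of moving a vector by two reflections is classical; compare Kneser \cite{Kn}.
His generation theorem assumes real Witt index at least $2$, whereas our roots will lie in a
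hyperbolic lattice. This is the reason for the hypotheses on signatures below.

\begin{lem}\label{two}
Let $P=A\dotplus\Z x\dotplus\Z y$ be a primitive sublattice of $L$ of type $(2,*)$ with
$c(P)\leq17$. Assume that $x^2=y^2$ and $x-y\perp A$.
Then there are roots $r,r'\in L$ orthogonal to $A$ such that $s_{r'}s_r(x)=y$.
\end{lem}

\begin{proof}
Extend the form to $P\dotplus\Z r$ by
\[ r^2=-2,\qquad r\perp A,\qquad (r,x)=1,\qquad (r,y)=x^2+1-(x,y). \]
If the result is degenerate, adjoin also a vector of square $0$ which is orthogonal to $P$ and
has product $1$ with $r$. In either case we get a lattice with $n_+\leq3$ and $c\leq21$.
By Lemma \ref{extend} we may assume $r\in L$.
The vector $r'=r+x-y$ is orthogonal to $A$, and a direct computation gives $r'^2=-2$ and
$(r',y)=1$. Hence $s_r(x)=x+r=y+r'=s_{r'}(y)$.
\end{proof}

For the rest of this section we fix a primitive sublattice $T\subset L$ of type $(2,*)$.
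If $P\supset T$ is of type $(2,*)$, the orthogonal complement of $T$ in $P\otimes\Q$ is negative
definite. We write $\bar v$ for the projection of $v$ to this complement, and
$\|y\|=\sqrt{-y^2}$ for the norm on it.

\begin{lem}\label{round}
There is a constant $C=C(T)$ with the following property.
Let $P$ be a lattice of type $(2,*)$ containing $T$ primitively with corank at most $4$.
Then every $t\in T^*$ is the projection of some $v\in P^*$ with $\|\bar v\|\leq C$.
\end{lem}

\begin{proof}
As $T$ is primitive, some $v\in P^*$ projects to $t$. The possible $\bar v$ form a coset of the
dual of $\bar P=\{\bar u\mid u\in P\}$. Put $d=|\det T|$.
All squares in $\bar P$ lie in $d^{-1}\Z$, so its non-zero vectors have norm at least $d^{-1/2}$.
By the transference theorem \cite[Chapter XI]{Ca1}, the product of the first minimum of a
Euclidean lattice and the covering radius of its dual is bounded in terms of the rank.
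The assertion follows.
\end{proof}

Let $k\in\{1,2\}$. An \textit{extension of $T$ of degree $k$ and size $N$} is a lattice
$T'=T\dotplus\Z a_1\dotplus\dots\dotplus\Z a_k$ such that $\bar a_i^2=-N<0$ for all $i$ and,
if $k=2$, $|(\bar a_1,\bar a_2)|\leq N/2$. It is again of type $(2,*)$.

\begin{prop}\label{witt}
There is a constant $N_0=N_0(T)$ with the following property.
Let $T'$ be an extension of $T$ of degree $k$ and size $N\geq N_0$, with $c(T')\leq18-3k$.
Let $e,e':T'\to L$ be primitive embeddings which are the identity on $T$.
Assume that both images are orthogonal to a vector $h\in L$ with $h^2>0$.
Then $e'=w\circ e$ for some $w\in W(T^\perp)$.
\end{prop}

\begin{proof}
We construct a third embedding and join it to each of the given ones.

\medskip
\noindent(Step 1) Let $P$ be the primitive closure of $e(T')+e'(T')$.
It contains $T$ and lies in $h^\perp$, which has signature $(2,19)$.
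So $P$ is non-degenerate of type $(2,*)$.
Let $t_i\in T^*$ be the projection of $a_i$. By Lemma \ref{round}, choose $v_i\in P^*$
projecting to $t_i$ with $\|\bar v_i\|\leq C$.
Define a form on $P'=P\dotplus\Z b_1\dotplus\dots\dotplus\Z b_k$ by
\[ (b_i,b_j)=(a_i,a_j),\qquad (b_i,u)=(v_i,u)\quad(u\in P). \]
The components of the $b_i$ orthogonal to $P$ have Gram matrix
$\bigl((\bar a_i,\bar a_j)-(\bar v_i,\bar v_j)\bigr)$, which is negative definite when $N$ is
large. Hence $P'$ is of type $(2,*)$.
By (\ref{cbound}), $c(P)$ and $c(P')$ are at most $c(T')+4k\leq20$.
So we may assume that $P'$ is a primitive sublattice of $L$.

It now suffices to find an element of $W(T^\perp)$ sending $e(a_i)$ to $b_i$ for all $i$,
because the same argument applies to $e'$. We identify $T'$ with $e(T')$.
Then $Q=T'\dotplus\Z b_1\dotplus\dots\dotplus\Z b_k$ is primitive in $L$ and of type $(2,*)$, and
\begin{equation}\label{small}
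|(\bar a_i,\bar b_j)|=|(\bar a_i,\bar v_j)|\leq C\sqrt N .
\end{equation}
If $k=1$, then $c(Q)\leq17$, and Lemma \ref{two} with $A=T$, $x=a_1$, $y=b_1$ ends the proof.

\medskip
\noindent(Step 2) Let $k=2$, and let $n$ be an integer nearest to $t_1^2$.
Extend the form to $Q\dotplus\Z q$ by requiring $q-a_1\perp T$ and
\[ q^2=a_1^2,\qquad (q,a_2)=(q,b_2)=(a_1,a_2),\qquad (q,a_1)=(q,b_1)=n. \]
Write $(\bar a_1,\bar a_2)=-\gamma N$, so that $|\gamma|\leq1/2$.
By (\ref{small}), the Gram matrix of $\bar a_1,\bar a_2,\bar q,\bar b_2,\bar b_1$, divided by
$-N$, is
\[
\begin{pmatrix}
1&\gamma&0&0&0\\ \gamma&1&\gamma&0&0\\ 0&\gamma&1&\gamma&0\\ 0&0&\gamma&1&\gamma\\ 0&0&0&\gamma&1
\end{pmatrix}+O(N^{-1/2}).
\]
The eigenvalues of the displayed matrix are at least $1-\sqrt3/2$.
So for large $N$ the lattice $Q\dotplus\Z q$ is of type $(2,*)$. It has $c\leq18$, and by
Lemma \ref{extend} we may assume that it is a primitive sublattice of $L$.

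Now apply Lemma \ref{two} three times, to obtain the moves
\[ (a_1,a_2)\longmapsto(q,a_2)\longmapsto(q,b_2)\longmapsto(b_1,b_2). \]
In each move $A$ is spanned by $T$ and the vector which is not changed.
The lattice $A\dotplus\Z x\dotplus\Z y$ is primitive, of type $(2,*)$, and contains a copy of $T'$
with corank $1$, so it has $c\leq14$. All six roots are orthogonal to $T$.
\end{proof}

\section{The deformation class of an automorphism}\label{classes}

We fix $\zeta$ of order $m\in\{1,2,3,4,6\}$, and put $R=\Z[\zeta]$ and $k=\phi(m)$.
The ring $R$ is a principal ideal domain. A subscript $p$ means tensor product with $\Z_p$.

We call $(F,T)$ \textit{admissible} if $F$ is an isometry of $L$, if $T\subset L$ is an
$F$-stable primitive sublattice of type $(2,*)$ on which $F$ is annihilated by the $m$-th
cyclotomic polynomial, and if $F$ preserves each half of the positive cone of the hyperbolic
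lattice $T^\perp$. For example, $(f^*,T_X)$ is admissible if $f$ has multiplier $\zeta$. Put
\[ D(F,T)=\{[\omega]\in\mathbb P(T\otimes\C)\mid
F\omega=\zeta\omega,\ \omega^2=0,\ (\omega,\overline{\omega})>0\}, \]
where the bar now denotes complex conjugation.
For $k=2$ this is a complex ball. For $k=1$ it has two conjugate components.

A point $\tau\in D(F,T)$ is the period of a marked algebraic $K3$ surface $X_\tau$.
By the Torelli theorem there is a unique automorphism $f_\tau$ with
$f_\tau^*\in W(S_{X_\tau})F$, and the isomorphism class of $(X_\tau,f_\tau)$ depends only on
$\tau$ and $F$. If $\tau$ is very general, then $S_{X_\tau}=T^\perp$.

\begin{lem}\label{family}
Locally on $D(F,T)$, the pairs $(X_\tau,f_\tau)$ form a family of automorphisms.
\end{lem}

\begin{proof}
Let $X=X_\tau$, and let $\mathcal U\to B$ be the germ of its Kuranishi family.
The period map identifies $B$ with a germ of the period domain of $L$.
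We claim that every Hodge isometry $G$ of $H^2(X,\Z)$ preserving the positive cone is covered by
a bimeromorphic self-map of $\mathcal U$ which is biholomorphic at the general point of each
fiber and induces isomorphisms $X_b\to X_{Gb}$ whose push-forward on cohomology lies in
$W(S_{X_{Gb}})G$.

The isometries with this property form a group. It contains those induced by automorphisms of
$X$, by universality. It also contains $s_E$ for every smooth rational curve $E\subset X$.
Indeed, $E$ deforms over the hyperplane $E^\perp\subset B$, and the flop of the resulting
$\mathbb P^1$-bundle is the pull-back of $\mathcal U$ by $s_E$ (the elementary modification of
\cite{BR}). The induced isomorphisms of fibers act as $s_E$ off the hyperplane and as the
identity on it. By the Torelli theorem these two kinds of isometries generate all $G$.

Take $G=F^{-1}$ and restrict the map over $D(F,T)$, which $F$ fixes pointwise.
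\end{proof}

We say that $(F,T)$ is \textit{good} if $(X_\tau,f_\tau)$ is equivalent to a standard pair for
every $\tau\in D(F,T)$. By Lemma \ref{family} it is enough to check one point in each component.

\begin{lem}\label{transfer}
Let $(F,T)$ and $(F',T')$ be admissible, with $T\subset T'$ and $F'\in W(T^\perp)F$.
Then one of them is good if and only if the other is.
\end{lem}

\begin{proof}
We have $D(F,T)\subset D(F',T')$, and each component of the larger domain meets the smaller one.
For $\tau\in D(F,T)$ we have $T^\perp\subset S_{X_\tau}$, so $F$ and $F'$ define the same
$f_\tau$.
\end{proof}

\begin{lem}\label{standard}
\begin{itemize}
\item[(1)] The standard pairs with multiplier $\zeta$ are equivalent to one another.
\item[(2)] An admissible $(F,T)$ is good if $T^\perp\simeq U\oplus E_8$, if
$T^\perp\simeq U\oplus E_8\oplus D_4$, or if $m=4$ and $T^\perp\simeq U\oplus E_8^{\oplus2}$.
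\end{itemize}
\end{lem}

\begin{proof}
(1) The pairs $(a,b)$ with $\deg a\leq8$ and $\deg b\leq12$ which satisfy the condition in the
table form a vector space. Those which define a $K3$ surface with rational double points form a
Zariski open subset. Over a small disc in this subset there is a simultaneous resolution after a
finite base change \cite{Br}, and the formula in the table defines a bimeromorphic self-map of it.

(2) First suppose that $f$ has multiplier $\zeta$ and preserves an elliptic fibration, a section,
and a fiber of type II$^*$. Put this fiber over $t=\infty$.
Then $\deg a\leq4$ and $\deg b=7$, and we may assume that $b$ has no term in $t^6$.
We have $f(x,y,t)=(\alpha^2x,\alpha^3y,\beta t+\delta)$ with $a(\beta t+\delta)=\alpha^4a(t)$ and
$b(\beta t+\delta)=\alpha^6b(t)$. Hence $\delta=0$ and $\beta^7=\alpha^6$.
The multiplier on $dx\wedge dt/y$ is $\beta/\alpha=\zeta$.
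Therefore $\alpha=\zeta^{-7}$ and $\beta=\zeta^{-6}$, and the pair is standard.

Now let $\tau$ be very general. For the three lattices in question, the smooth rational curves on
$X_\tau$ are exactly the section and the components of the reducible fibers of an elliptic
fibration, and these fibers are II$^*$, II$^*+{}$I$_0^*$ and II$^*+{}$II$^*$ respectively
(\cite{Ni3}, \cite{Ko}). The automorphism $f_\tau$ acts on their dual graph.
It follows that $f_\tau$ is standard, unless we are in the third case and it exchanges the two
fibers.

In that case $m=4$, and we may assume that $F$ fixes $U$ and exchanges the two copies of $E_8$.
Let $w\in W(T^\perp)$ act as $-1$ on the first copy and trivially on its complement.
Then $(wF)^2=-1$ on $U^\perp$, so $(wF,U^\perp)$ is admissible.
Let $(X,f)$ be a very general pair over $D(wF,U^\perp)$. Then $S_X=U$, and $f^2$ is the fiberwise
inversion. In a suitable coordinate $f(x,y,t)=(\alpha^2x,\alpha^3y,\pm t)$ with $\alpha^2=-1$,
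$a(\pm t)=a(t)$ and $b(\pm t)=-b(t)$.
The plus sign would give $b=0$ and hence reducible fibers.
So the sign is minus, $\alpha=\zeta$, and $(X,f)$ is standard. Lemma \ref{transfer} applies.
\end{proof}

To reach these lattices we shall enlarge $T$ inside a fixed unimodular lattice.
Write $L=\hT\oplus U$ with $\hT\simeq U^{\oplus2}\oplus E_8^{\oplus2}$.
Let $\theta$ be an isometry of $\hT$ annihilated by the $m$-th cyclotomic polynomial.
For $k=2$ we obtain one from $U^{\oplus2}\simeq R\oplus\mathrm{Hom}(R,\Z)$ and the usual
Eisenstein or Gaussian structure of $E_8$.
We make $\hT$ an $R$-module by letting $\zeta$ act as $\theta$. For $x\in\hT$ and $y\in L$ put
\[
\langle x,y\rangle=
\begin{cases}
(x,y)&\text{if }k=1,\\
(\theta x,y)-\overline{\zeta}(x,y)&\text{if }k=2.
\end{cases}
\]
This is $R$-linear in $x$. For $k=2$ it is a skew-hermitian form on $\hT$, with
$\langle x,x\rangle=(\zeta-\overline{\zeta})x^2/2$.
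The dual of a $\theta$-stable sublattice $T$ is the same for both forms.
Let $\lambda(T)$ be the minimal number of generators of the $R$-module $A_T$.
It is the largest corank of the Gram matrix of $\langle\ ,\ \rangle$ modulo a prime of $R$,
and $\ell(T)\leq k\lambda(T)$.

We shall use the following form of strong approximation.

\begin{thm}[{\cite[Chapter 9, Theorem 1.5]{Ca2}}]\label{approx}
Let $P$ be an indefinite lattice of rank at least $4$, and let $\nu\neq0$ be an integer.
Suppose that for each prime $p$ we are given $z_p\in P_p$ with $z_p^2=\nu$.
Then there is $z\in P$ with $z^2=\nu$ which is arbitrarily close to $z_p$ for all $p$ in a given
finite set.
\end{thm}

\begin{prop}\label{enlarge}
Let $(F,T)$ be admissible, with $T\subset\hT$ and $F|T=\theta|T$.
Assume $k\lambda(T)\leq2$ and $\rk T\leq18-5k$.
Then there is an admissible $(F',T')$ such that
\[ T\subset T'\subset\hT,\qquad F'\in W(T^\perp)F,\qquad F'|T'=\theta|T', \]
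$\rk T'=\rk T+k$ and $\lambda(T')\leq1$. If $m=3$ or $6$, we may also take $\det T'$ odd.
\end{prop}

\begin{proof}
Put $d=|\det T|$, $M=T^\perp$ and $\hM=M\cap\hT$.
Then $M=\hM\oplus U$, the lattice $\hM$ is negative definite of $R$-rank at least $6$, and
$A_{\hM}\simeq A_T$. Choose $h\in U$ with $h^2=2$ and put $g=F^{-1}h\in M$.
Note that $(g,M)=\Z$.

\medskip
\noindent(Step 1) \textit{We may assume that the ideal $\langle\hM,g\rangle$ is prime to $d$.}

Let $p$ divide $d$. A Jordan splitting of $\hM_p$ has a unimodular summand of $R_p$-rank at
least $2$. Let $y_1,y_2$ belong to a basis of it.
The non-zero class of $g$ in $M^*/pM^*$ cannot lie in the images of both $R_py_1$ and $R_py_2$.
So for $y=y_1$ or $y=y_2$, the $k+1$ vectors $g$ and $\theta^jy$ $(0\leq j<k)$ define linear
forms on $M$ which are independent modulo $p$.

Modulo $p$, the form on $M$ has rank at least $22-c(T)\geq5k+2$.
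On the orthogonal complement of these $k+1$ vectors it therefore has rank at least $3k\geq3$,
so this complement contains $U_p$.
We can prescribe the products of a vector of $M_p$ with $g$ and the $\theta^jy$, and then change
its component in $U_p$ to make its square $-2$.
In this way we get a root $r_p\in M_p$ with $(r_p,g)=1$ and
$\langle y,s_{r_p}g\rangle=\langle y,g+r_p\rangle=1$.

By Theorem \ref{approx} there is a root $r\in M$ close to $r_p$ for all $p\mid d$.
We replace $F$ by $Fs_r\in W(M)F$. This replaces $g$ by $s_rg$.

\medskip
\noindent(Step 2) \textit{Choice of $T'$.}

Let $K=\{x\in\hT\mid\langle x,g\rangle=0\}$. It is a primitive $R$-submodule containing $T$.
The projection $\hT\to T^*$ is surjective, since $\hT$ is unimodular.
We claim that $K\to A_T$ is surjective too.
Choose an integer $n\equiv1\pmod d$ in the ideal $\langle\hM,g\rangle$.
For $x\in\hT$ there is $y\in\hM$ with $nx-y\in K$, and $nx-y$ has the same image in $A_T$ as $x$.

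Choose $a\in K$ whose image in $A_T$ lies outside $\mathfrak pA_T$ for every prime $\mathfrak p$
of $R$ dividing $d$. Let $T'\subset K$ be the primitive closure of $T+Ra$.
For $\mathfrak p\mid d$ we have $a\notin T+\mathfrak p\hT$, so $T+Ra$ is already primitive at
$\mathfrak p$. Its Gram matrix modulo $\mathfrak p$ is obtained from that of $T$ by adding a row
outside the row space and a column outside the column space; here we use the condition at both
$\mathfrak p$ and its conjugate. Thus the rank increases by $2$ and the corank decreases by $1$.
For $p\nmid d$, the lattice $T'_p$ is the orthogonal sum of the unimodular lattice $T_p$ and a
lattice of $R_p$-rank $1$. Hence $\lambda(T')\leq1$.

We are free to add to $a$ any element of $K\cap\hM$, which has $R$-rank at least $5$.
This gives infinitely many different $T'$.

Suppose $m=3$ or $6$. If $d$ is even, then $\det T'$ is odd by the above, as $\lambda(T)\leq1$.
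If $d$ is odd, then $\hM_2$ is unimodular, so the hermitian form on $K\cap\hM$ over
$R/2R=\mathbb F_4$ is non-zero. A congruence condition modulo $2$ on the element added to $a$
then makes $\langle\bar a,\bar a\rangle$ a $2$-adic unit, where $\bar a$ is the projection of $a$
to $M\otimes\Q$. So $\det T'$ is odd, and infinitely many choices remain.

\medskip
\noindent(Step 3) \textit{Choice of $F'$.}

The $R$-module $T'/T$ is free of rank $1$. Let $a_1\in T'$ give a generator, and put
$a_2=\theta a_1$ if $k=2$. In that case $\bar a_2^2=\bar a_1^2$ and
$(\bar a_1,\bar a_2)=\mathrm{Re}(\zeta)\,\bar a_1^2$, with $|\mathrm{Re}(\zeta)|\leq1/2$.
So $T'$ is an extension of $T$ of degree $k$.
The vector $\bar a_1$ lies in the definite lattice $\hM^*$ and determines $T'$.
We can therefore choose $T'$ of size at least $N_0(T)$.
Moreover $c(T')\leq\rk T+2k\leq18-3k$.

The inclusion $T'\to L$ and the embedding $F\theta^{-1}:T'\to L$ are both the identity on $T$.
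The first image is orthogonal to $h$ because $T'\subset\hT$.
The second is orthogonal to $h=Fg$ because $T'\perp g$.
By Proposition \ref{witt} there is $w\in W(M)$ with $wF=\theta$ on $T'$.
Put $F'=wF$. It preserves each half of the positive cone of $M$, and hence of $T'^\perp$.
\end{proof}

\begin{lem}\label{split}
Let $T\subset\hT$ be a $\theta$-stable primitive sublattice of type $(2,*)$ with
$\lambda(T)\leq1$. In each of the following cases $T$ contains a $\theta$-stable primitive
sublattice $T_0$ of type $(2,*)$ with the indicated orthogonal complement in $L$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$m$ & assumption & $T_0^\perp$\\
\hline
$1,2$ & $\rk T=14$ & $U\oplus E_8$\\
$3,6$ & $\rk T=10$, $\det T$ odd & $U\oplus E_8\oplus D_4$\\
$4$ & $\rk T=10$ & $U\oplus E_8^{\oplus2}$\\
\hline
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
(Case 1) $m=1,2$. By Theorem \ref{nik} (3) we can split off $E_8$, $U$ and $U$ in turn.
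Take $T_0=U^{\oplus2}\oplus E_8$.

\medskip
\noindent(Case 2) $m=3,6$. Give $V=U^{\oplus2}\oplus D_4$ a structure of $R$-module, using the
Hurwitz order for $D_4$. We first check that $T_p$ contains $V_p$ as a primitive $R_p$-sublattice
for every $p$. We use the local classification of hermitian lattices \cite{Ja}: over $R_p$ a
unimodular skew-hermitian lattice is determined by its rank, and for $p\neq3$ every lattice is
diagonalizable.

For $p\neq2$, the lattice $V_p$ is unimodular of $R_p$-rank $4$, and $T_p$ has such a summand
because $\lambda(T)\leq1$. For $p=2$, divide the forms by the unit $\zeta-\overline{\zeta}$.
Then $T_2$ and $V_2$ are the diagonal hermitian lattices $(1,1,1,1,1)$ and $(1,1,1,2)$.
The lattice $(1,1)$ is hyperbolic, so it contains a primitive vector of norm $2$.

Determinants of skew-hermitian forms are well defined modulo norms.
So the orthogonal complement of $V_p$ in $T_p\otimes\Q$ has a generator $z_p$ for which
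$\langle z_p,z_p\rangle$ is the quotient of the determinants of $T$ and $V$ over $R$.
Thus $z_p^2$ is a rational number $\nu$ independent of $p$, and $\nu<0$ by the signatures.
Let $\Sigma$ be the set of primes which occur in $6$, $\nu$ or $\det T$.
After multiplying all $z_p$ by one integer with prime factors in $\Sigma$, we may assume that
$z_p\in T_p$ for $p\in\Sigma$. For $p\notin\Sigma$ the unimodular lattice $T_p$ represents the
unit $\nu$.

Theorem \ref{approx} gives $z\in T$ with $z^2=\nu$, close to $z_p$ for $p\in\Sigma$.
Let $T_0$ be the orthogonal complement of $Rz$ in $T$.
It is isometric to $V_p$ at $p\in\Sigma$, and it is a unimodular $R_p$-lattice at the other primes.
So $T_0$ is in the genus of $V$. Hence $T_0^\perp$ is in the genus of $U\oplus E_8\oplus D_4$,
which has only one class \cite[1.13.3]{Ni1}.

\medskip
\noindent(Case 3) $m=4$. For each $p\mid\det T$, the lattice $T_p$ has a unimodular summand of
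$R_p$-rank $4$. Take a general isotropic vector of this summand and rescale it by a unit of
$R_p\otimes\Q$. We get $e_p$ with $e_p^2=0$ and $\langle T_p,e_p\rangle=R_p$.

The quadric $x^2=0$ in $T\otimes\Q$ has a non-zero point, since $T$ is indefinite of rank $10$.
So it satisfies weak approximation. Choose a rational isotropic vector close to the $e_p$, and
rescale it by an element of $\Q(\zeta)$ to an $R$-primitive vector $e\in T$.
The scaling factor is a unit at each $p\mid\det T$. Hence $\langle T,e\rangle=R$.
Choose $e'\in T$ with $\langle e',e\rangle=1$. Then $T_0=Re+Re'$ is unimodular of signature
$(2,2)$, and $T_0^\perp\simeq U\oplus E_8^{\oplus2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be an automorphism of $X$ with multiplier $\zeta$. Fix a marking and put $F=f^*$.
Choose an $F$-stable primitive positive definite sublattice $T_1\subset T_X$ of rank $2$.
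For $k=2$ we can take the primitive closure of $\Z x+\Z Fx$, for any $x$ with $x^2>0$.
Then $(F,T_1)$ is admissible.

There is a primitive embedding $T_1\to U^{\oplus2}\subset\hT$ which carries $F$ to $\theta$.
For $k=1$ this holds because every even lattice of rank $2$ embeds primitively in $U^{\oplus2}$.
For $k=2$ the $R$-module $T_1$ is free of rank $1$. We send a generator to a vector
$(1,u)\in R\oplus\mathrm{Hom}(R,\Z)$ of the same square.
By Theorem \ref{nik} (2), after conjugating $(\hT,\theta)$ by an isometry of $L$, we have
$T_1\subset\hT$ and $F|T_1=\theta|T_1$. Clearly $k\lambda(T_1)\leq2$.

Apply Proposition \ref{enlarge} twelve times if $k=1$ and four times if $k=2$.
We obtain an admissible $(F',T')$ with $T_1\subset T'$ and $F'\in W(T_1^\perp)F$, such that $T'$
satisfies the assumption of Lemma \ref{split}. Let $T_0\subset T'$ be as in that lemma.
Then $(F',T_0)$ is admissible, and it is good by Lemma \ref{standard} (2).
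We apply Lemma \ref{transfer} along
\[ (F',T_0)\subset(F',T')\supset(F,T_1)\subset(F,T_X) \]
and find that $(F,T_X)$ is good. In particular $(X,f)$ is equivalent to a standard pair.
Lemma \ref{standard} (1) completes the proof.
\end{proof}

\section{Examples}\label{examples}

We begin with a family in which the order of the automorphism drops.

\begin{example}
Let $a,b,c$ be general polynomials in $t$ of degrees $4,8,6$, and consider
\[ y^2=x^3+a(t)x^2+b(t)x+s^2c(t)^2 \]
for small $s$. The fiber over $s=0$ has eight nodes. They are ordinary double points of the total
space, and a small resolution gives a smooth family.
Let $\Phi$ be the translation by the section $(0,sc(t))$.
For general $s$ there are no reducible fibers, so this section has infinite order.
For $s=0$ it has order $2$. Hence $\Phi^2$ joins an automorphism of infinite order to the identity.
\end{example}

\begin{example}
Let $\varphi$ be the automorphism of order $3$ with three isolated fixed points and no fixed
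curve, on a general surface of its family. By \cite{Ta},
\[ S_X=U(3)\oplus E_6^*(3),\qquad T_X=A_2(-1)\oplus A_2^{\oplus6}, \]
and $S_X$ has no roots. So $W(S_X)$ is trivial, and $T_X$ cannot be enlarged.
This shows why the proof begins with a specialization.
\end{example}

\begin{example}
Let $X$ be the $K3$ surface with $T_X=A_2(-1)$. It has an automorphism $\varphi$ of order $3$
which acts trivially on $S_X$ \cite{Ta}. Like every $K3$ surface of Picard number $20$, it has a
symplectic automorphism $g$ of positive entropy \cite{Og2}.
The automorphisms $\varphi g^n$ $(n\geq0)$ have the same multiplier and different entropies.
So no two of them lie in a family with holomorphic $\Phi$, while all of them are equivalent by
Theorem \ref{main}.
\end{example}

When the Picard number is small, a single period domain already contains an automorphism of
finite order. This has a dynamical consequence. Let $h_{\mathrm{vol}}(f)$ be the entropy of $f$
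with respect to the invariant probability measure proportional to
$\omega_X\wedge\overline{\omega}_X$.

\begin{prop}\label{entropy}
Let $f$ be an automorphism with multiplier $\pm1$ on a $K3$ surface $X$ of Picard number at
most $8$. For every $\varepsilon>0$ there is a pair $(X',f')$ with the same N\'eron--Severi
lattice and the same action on $H^2$, hence the same topological entropy, such that
$h_{\mathrm{vol}}(f')<\varepsilon$.
\end{prop}

\begin{proof}
We have $\rk T_X\geq14$ and $\ell(T_X)\leq8$, so $T_X$ contains $U^{\oplus2}$ by
Theorem \ref{nik} (3). Thus $D(f^*,T_X)$ contains a point $\tau_0$ with
$S_{X_{\tau_0}}=U\oplus E_8^{\oplus2}$. The automorphism group of $X_{\tau_0}$ is finite
\cite{Ni3}, so $f_{\tau_0}^n=\mathrm{id}$ for some $n>0$.

Take the family of Lemma \ref{family} near $\tau_0$, with a continuous family of K\"ahler forms
$\kappa_\tau$. The map $\Phi$ is composed of finitely many flops and an automorphism, so
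$f_\tau^*$ takes finitely many values. Hence
$\int(f_\tau^n)^*\kappa_\tau\wedge\kappa_\tau$ is bounded, and so is
$\int\|Df_\tau^n\|^2\,d\mathrm{vol}$.
As $\tau\to\tau_0$, the function $\|Df_\tau^n\|$ tends to $1$, locally uniformly outside a curve.
By uniform integrability, $\int\log^+\|Df_\tau^n\|\,d\mathrm{vol}$ tends to $0$.
Ruelle's inequality \cite{Ru} bounds $n\,h_{\mathrm{vol}}(f_\tau)$ by four times this integral.
It remains to take $\tau$ very general and close to $\tau_0$.
\end{proof}

This applies, for instance, to all automorphisms of a very general surface of degree $(2,2,2)$ in
$(\mathbb P^1)^3$. Cao \cite{Cao} has used a different kind of limit, with singular central
fiber, to construct automorphisms of positive entropy with Herman rings.

\end{document}
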